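# Faster Approximate String Matching for Patterns of Any Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate string matching asks for every position of a text $Q$ at which a substring within edit distance $k$ of a pattern $P$ ends. For $|P|=m$, $|Q|=n$, and a word RAM with word size $w\ge\log n$, we solve the problem deterministically in time
$$O\left(nk\cdot\min\left(\frac{(\log\log n)^2}{\log^2 n},\ \frac{\log^4 w}{w\log n}\right)+n\right).$$
The bound holds for all $m$ and $k$. Earlier accelerations of the $O(nk)$ algorithm of Landau and Vishkin by tabulation or word-level parallelism saved less than one factor of $\log n$ or $w$, and the saving decreased with the pattern length. Our algorithm parses the text relative to short parts of the pattern and moves a sparse encoding of the distance matrix across many phrases at once.

## 1 Introduction

The *edit distance* of two strings counts the fewest single-character insertions, deletions, and substitutions that turn one into the other. In *approximate string matching* the input is a pattern $P$, a text $Q$, and a threshold $k$. A *match* is a substring of $Q$ at edit distance at most $k$ from $P$, and the task is to list the positions where matches end.

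Write $m=|P|$ and $n=|Q|$, with $1\le k<m\le n$. Sellers [25] solved the problem in $O(nm)$ time by filling a distance matrix. Two lines of work improve on this.

The first computes many matrix entries per machine operation. Masek and Paterson [20] used lookup tables to reach $O(nm/\log^2 n+n)$ for constant alphabets. General alphabets cost an extra factor $(\log\log n)^2$ in the method of Bille and Farach-Colton [5], and $\log\log n$ in that of Grabowski [12]. Myers [21] reached $O(nm/w+n)$ by word-level parallelism.

The second line exploits the threshold. The algorithm of Landau and Vishkin [18], which we call the LV-algorithm, takes $O(nk)$ time. Cole and Hariharan [9] obtained $O(nk^4/m+n)$. Charalampopoulos, Kociumaka, and Wellnitz [8] lowered the exponent to $3.5$, up to logarithmic factors, and Kociumaka [16] recently obtained $O(nk^3\log^2k/m+n)$. These later bounds beat $O(nk)$ only for $k<\sqrt m$.

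Navarro's survey [22] raises the question of combining the two lines. Bille [4] did so for short patterns, in time $O(nk\log^2 m/\log n+n)$ by tabulation and $O(nk\log^2m\log w/w+n)$ by word-level parallelism. For $w=\Theta(\log n)$, this improves on $O(nk)$ only when $m=2^{o(\sqrt{\log n})}$.

We use the model of [4]: a unit-cost RAM with words of $w\ge\log n$ bits and the usual arithmetic, boolean, and shift instructions. Characters are integers bounded by a polynomial in $n$, so suffix trees can be built in linear time [10].

### 1.1 Results

**Theorem 1.** *For every constant $\epsilon>0$ and all $k<m\le n$, approximate string matching has deterministic algorithms that use space $O(n^\epsilon+mk)$ and time*

*(i) $O\big(nk\cdot\frac{(\log\log n)^2}{\log^2 n}+n\big)$, and*

*(ii) $O\big(nk\cdot\frac{\log^4 w}{w\log n}+n\big)$.*

*In (i), one factor $\log\log n$ may be replaced by $\log(2m/k)$.*

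Both parts remove the restriction to short patterns, and both are also faster on short patterns. Whenever our bound is superlinear, part (i) improves the first bound of [4] by a factor $\Omega(\log n)$, and part (ii) improves the second by a factor $\Omega(\log n/\log w)$.

Part (i) is the bound of [5] with $m$ replaced by $k$, and its refined form is never worse than Grabowski's bound. It is linear for $k=O((\log n/\log\log n)^2)$, whatever the pattern length. Part (ii) multiplies the savings from tabulation and word-level parallelism. It gives $O(nk/w+n)$ time for every $w\le 2^{(\log n)^{1/4}}$.

We do not remove the $\log\log n$ and $\log w$ factors. Thus Masek and Paterson remain faster for constant alphabets and $k$ close to $m$, and $O(nk/w+n)$ remains open for extremely long words. Our space bound exceeds that of [4] for long patterns and in part (ii). The constants are large, and we have not optimized them.

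### 1.2 Techniques

The relevant part of the distance matrix increases only $O(nk)$ times along its diagonals. The LV-algorithm spends constant time per increase. We spend constant time per $b^2$ increases, where $b\approx\log n/\log\log n$.

We process the matrix in horizontal slabs and parse the text into phrases relative to the part of the pattern in the slab. A group of $b$ phrases then has a short description. A column of the slab is stored by listing the places where it is not a straight line of slope $\pm1$. The central lemma shows that each listed place forces, on average, $\Omega(b)$ increases within the next $b$ phrases. A constant number of table lookups moves $b$ listed places across $b$ phrases. For part (ii), we split a slab into many independent computations and advance together those that are about to read the same phrases.

This works when $m/k$ is polynomial in $w$. For larger $m/k$, either few candidate positions remain or the strings are highly compressible, and we save the required factor without any packing.

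Several ingredients come from earlier work.

- One lookup table per slab is Grabowski's idea [12], and parallel table lookup by packed sorting is Bille's [4].
- Chang and Lawler [6] filter the text by parsing it relative to the pattern.
- Sparse encodings of the matrix go back to Hunt and Szymanski [15], and Monge boundary matrices to Apostolico et al. [3].
- Section 7 uses the compressed blocks of Hermelin et al. [14], a dichotomy in the spirit of [7, 9], and the idea of shortening long periodic runs, as in [8].

### 1.3 Outline

Section 2 collects known tools, and Section 3 introduces the sparse encoding. Section 4 reduces the problem to one operation on this encoding, provided $m/k$ is not too large. Sections 5 and 6 implement the operation by tabulation and by word-level parallelism. Section 7 treats large $m/k$, and Section 8 proves Theorem 1.

## 2 Preliminaries

### 2.1 Strings, Periods, and Grammars

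We write $U(i,j]$ for $U[i+1]\cdots U[j]$, and $U[R]$ for the substring on an interval $R$ of positions. An integer $p\ge1$ is a *period* of $U$ if $U[i]=U[i+p]$ whenever both sides are defined. By the periodicity lemma [11], if $U$ has smallest period $p$, then so does each of its substrings of length at least $2p$. After linear preprocessing, the longest common prefix (lcp) of any two suffixes of $P$ or $Q$ can be found in constant time.

A *grammar* is a straight-line program: each symbol is a character or the concatenation of two earlier symbols. The next two results are needed only in Section 7.

**Theorem 2** (Raskhodnikova et al. [23] and Rytter [24]; see [17, Section 2]). *Suppose a string of length $N$ has at most $zt$ distinct substrings of length $t$, for every $t$. Then a grammar for it with $O(z\log^2N)$ symbols and height $O(\log N)$ can be built in $O(N\log N)$ time.*

**Theorem 3** (Tiskin [26]). *A pair of strings of total length $N$ has a representation of size $O(N)$ with the following properties. After $O(N\log N)$ preprocessing, it returns in $O(\log N)$ time the edit distance between either string and a substring of the other, or between a prefix of one and a suffix of the other. If one string is split in two, the representation can be computed from those of the two resulting pairs in $O(N\log N)$ time.*

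### 2.2 The Distance Matrix

Pad $Q$ on both sides with a character that does not occur in $P$. Only $O(n)$ positions will be used. Let $\delta(i,j)$ be $0$ if $P[i]=Q[j]$ and $1$ otherwise.

The *grid* is the undirected graph on the vertices $(i,j)$ with $0\le i\le m$. Horizontal and vertical neighbors are joined by *unit edges* of weight $1$. An edge of weight $\delta(i,j)$ joins $(i-1,j-1)$ to $(i,j)$. Vertex $(i,j)$ lies on *diagonal* $j-i$. We consider matrices $F$ that satisfy
$$F(i,j)=\min\big(F(i-1,j-1)+\delta(i,j),\ F(i-1,j)+1,\ F(i,j-1)+1\big),\tag{1}$$
and we index their rows by diagonals, writing $F_i(d)=F(i,i+d)$.

Sellers' matrix $C$ satisfies (1) with $C(0,j)=0$ and with $C(i,j)=i$ for $j\le0$. It is non-decreasing along diagonals. A match ends at position $j$ exactly when $C(m,j)\le k$.

## 3 Manipulating Profiles

A *profile* is an integer function $h$ on an interval of diagonals with $|h(d+1)-h(d)|\le1$. An interior point $d$ is a *valley* if $h(d-1)\ge h(d)\le h(d+1)$. It is a *corner* unless its two adjacent slopes are both $+1$ or both $-1$. The *list* of $h$ consists of the pairs $(d,h(d))$ for the corners and the two endpoints. It determines $h$ by linear interpolation.

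**Lemma 1.** *A profile with $v$ valleys has between $v$ and $3v+2$ corners. If $|h(y)-h(x)|\ge y-x-c$, then at most $2c$ corners lie strictly between $x$ and $y$.*

*Proof.* Every valley is a corner. The slope cannot increase except at a valley, and it drops at every other corner. So it drops at most twice in each of the $v+1$ intervals delimited by the valleys. In the second claim, all but $c$ of the slopes have the same value $\pm1$. ∎

### 3.1 Pinned Matrices and Bands

Let $f$ be a profile on $J=[\alpha,\beta]$, an interval of *width* $|J|=\beta-\alpha$. Define
$$\Lambda_J(d)=\min\big(f(\alpha)+d-\alpha,\ f(\beta)+\beta-d\big).$$
The *pinned matrix* of $f$, started in row $i_0$, is the following matrix $F$ on the rows $i\ge i_0$. On $J$ we put $F_{i_0}=f$. For $d\le\alpha$ and $d\ge\beta$ we put $F_i(d)=\Lambda_J(d)$ in every row. All other entries are given by (1). An *increment* is a pair $(i,d)$ with $F_i(d)>F_{i-1}(d)$.

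**Lemma 2.** *Let $F$ be as above.*

*(i) $F$ satisfies (1) at all vertices below row $i_0$. It changes by at most $1$ along a unit edge, and $F_i(d)-F_{i-1}(d)\in\{0,1\}$.*

*(ii) Suppose $G$ satisfies (1), is non-decreasing along diagonals, and has $G_{i_0}=f$ on $J$. Then $F_i=\min(G_i,\Lambda_J)$ on $J$.*

*(iii) $F$ has fewer than $|J|^2$ increments.*

*(iv) A valley $d$ of $F_{i-1}$ with $\delta(i,i+d)=1$ gives an increment $(i,d)$. If there is no such valley, then $F_i=F_{i-1}$.*

*Proof.* (i) Use induction by rows, from left to right. If $F(i-1,j-1)=e$, then $F(i-1,j)$ and $F(i,j-1)$ lie in $[e-1,e+1]$. So $F(i,j)$ is $e$ or $e+1$ and is within $1$ of both. The minimum in (1) is attained by the third term for $d\le\alpha$, and by the second for $d\ge\beta$.

(ii) The functions $c+d$ and $c-d$ satisfy (1) for every constant $c$, and a minimum of solutions is a solution. Moreover, $\min(G,\Lambda_J)$ agrees with $F$ in row $i_0$ of $J$ and on diagonals $\alpha$ and $\beta$.

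(iii) On $J$ we have $f\le F_i\le\Lambda_J\le f+|J|$, and only $|J|-1$ diagonals change.

(iv) At a valley the last two terms of (1) exceed $F_{i-1}(d)$, which gives the first claim. Every other diagonal has a neighbor of smaller value. So if all valleys match, the unchanged row satisfies (1). ∎

For each multiple $a$ of $k$, the *band* $a$ is the interval $[a,a+4k]$. Its matrix $F$ is the pinned matrix of the zero profile started in row $0$, and its *core* is $(a+k,a+2k]$. By Lemma 2(ii), $F$ determines $\min(C,k+1)$ on the core. The cores of $O(n/k)$ bands cover all relevant diagonals. Each band has $O(k^2)$ increments, and the LV-algorithm finds the matches ending in its core in $O(k^2)$ time.

Let $Q_a=Q(a,a+m+4k]$. Call band $a$ *viable* if $P$ and $Q_a$ can each be cut into at most $7k$ *pieces*, where a piece is a single character or matches the other string exactly along a diagonal of the band.

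If a match ends in the core, the band is viable. Indeed, the alignment stays in the band, has at most $k+1$ matching runs, and leaves at most $5k$ characters of either string unmatched.

### 3.2 Crossing a Box

A *cut* is a path of unit edges that only moves right or up. It visits consecutive diagonals, so a pinned matrix induces a profile on it.

A *box* is a rectangular subgrid. Its *input cut* consists of the left and top sides, and its *output cut* of the bottom and right sides. Both cuts visit the same diagonals. Let $D(x,y)$ be the distance within the box from the input vertex on diagonal $x$ to the output vertex on diagonal $y$.

**Lemma 3.** *Let $h$ and $h'$ be the input and output profiles of a pinned matrix on a box.*

*(i) $h'(y)=\min_x\big(h(x)+D(x,y)\big)$, where $x$ ranges over the list of $h$.*

*(ii) $D$ is Monge: $D(x,y)+D(x',y')\le D(x,y')+D(x',y)$ for $x\le x'$ and $y\le y'$.*

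*(iii) If the output vertex is weakly below and to the right of the input vertex, then $D(x,y)$ is the edit distance of the two substrings that they span. Otherwise $D(x,y)=|x-y|$.*

*Proof.* (i) Along any edge the matrix changes by at most the weight, so $h'(y)\le h(x)+D(x,y)$ for all $x$. Tracing (1) backwards gives an $x$ with equality. If this $x$ is not listed, it has a neighbor $x'$ with $h(x')=h(x)-1$ and $D(x',y)\le D(x,y)+1$. We move to $x'$ and repeat.

(ii) The box is planar, so a path from $x$ to $y'$ meets any path from $x'$ to $y$. Exchange their tails.

(iii) Fix the input vertex and apply the stated rule to every vertex. The resulting function changes by at most the weight along each edge, so it is a lower bound on the distance. On the output cut it is attained by a monotone path. ∎

Our basic operation is the following.

> $\mathsf{Cross}$: given a box and the list of $h$, return the list of $h'$.

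Let $r$ and $r'$ be the sizes of these lists, and let $L$ be the number of diagonals of the box.

**Lemma 4.** *$\mathsf{Cross}$ can be performed in $O(\log L)$ rounds, each using $O(r+r')$ time and evaluations of $D$.*

*Proof.* Let $x(y)$ be the leftmost minimizer in Lemma 3(i). It is non-decreasing in $y$ by the Monge property. We compute $h'$ and $x(\cdot)$ at the two extreme diagonals and then bisect.

An interval $[y_1,y_2]$ is finished if $y_2-y_1=1$ or $|h'(y_2)-h'(y_1)|=y_2-y_1$. In each round we split every unfinished interval at its midpoint. We evaluate the midpoint by trying the listed points in $[x(y_1),x(y_2)]$. These ranges have disjoint interiors, and every unfinished interval has a corner of $h'$ in its interior. Hence a round costs $O(r+r')$.

A finished interval has no interior corner. So we obtain the list of $h'$ by deleting the evaluated interior points that are not corners. ∎

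### 3.3 Splitting a Band into Windows

A *slab* is a range $i_0,\dots,i_1$ of rows. Fix a slab and a band with matrix $F$, and put $f=F_{i_0}$ and $g=F_{i_1}$. To *solve* an interval $J$ of the band is to compute row $i_1$ of the pinned matrix of $f|_J$ started in row $i_0$. By Lemma 2(ii), the result is $\min(g,\Lambda_J)$. Let $c_J=\max_{d\in J}(g(d)-f(d))$.

Divide the band into *windows* of a given width $W$ that overlap only in their endpoints. The last window may be narrower. Windows can be solved independently, but this need not reveal all of $g$. The next lemma shows that the missing part is sparse.

**Lemma 5.** *Suppose some of the windows have been solved. In $O(k)$ time we can find a family $\mathcal K$ of intervals with the following properties.*

*(i) Once the intervals in $\mathcal K$ are solved, $g$ can be read off in $O(k)$ time.*

*(ii) Every window meets $O(1)$ intervals of $\mathcal K$.*

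*(iii) On any cut within the slab, the valleys of the pinned matrix of an interval $K\in\mathcal K$ are valleys of $F$. Only $O(c_J+1)$ of them lie in a solved window $J$.*

*Proof.* Call a diagonal $d$ of a solved window $J=[\alpha,\beta]$ *settled* if its computed value is below $\Lambda_J(d)$. This value is then $g(d)$. The unsettled diagonals of $J$ are those with
$$g(d)\ge f(\alpha)+d-\alpha\quad\text{or}\quad g(d)\ge f(\beta)+\beta-d.$$
They form a prefix and a suffix of $J$. We also call the two ends of the band settled, since $g=f$ there.

Let $u<v$ be consecutive settled diagonals with $v-u\ge2$. Choose the largest $u'\le u$ and the smallest $v'\ge v$ such that
$$f(u')+u-u'\ge g(u)\quad\text{and}\quad f(v')+v'-v\ge g(v),$$
and put $K=[u',v']$ into $\mathcal K$. If $u$ is an end of the band, then $u'=u$. Otherwise the left end of the window of $u$ satisfies the inequality, so $u'$ lies in that window. The same holds for $v'$. This gives (ii) and the time bound. Since $g$ is a profile, $g\le\Lambda_K$ on $[u,v]$, which gives (i).

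For (iii), extend the cut within the slab to all diagonals of the band. Let $h$ be the profile of $F$ on it, so that $f\le h\le g$. The pinned matrix of $K$ has profile $\min(h,\Lambda_K)$ on $K$ and has no valleys outside the interior of $K$. As $\Lambda_K$ has no valleys, every valley of this profile is a valley of $h$.

The maximality of $u'$ implies $g(u)\ge f(u')+u-u'-1$, and symmetrically for $v'$. So for a solved window $J$, the set $K\cap J$ is covered by $O(1)$ intervals $[x,y]\subseteq J$ that satisfy $g(y)\ge f(x)+y-x-1$ or the mirrored inequality. On each of them $|h(y)-h(x)|\ge y-x-2c_J-1$, and Lemma 1 applies. ∎

## 4 From Approximate String Matching to Crossing Boxes

Let $\Delta\ge\log^2n$ be an integer. We will take $\Delta=\lceil\log n\rceil^2$ for Theorem 1(i) and $\Delta=w\lceil\log n\rceil$ for Theorem 1(ii), so a cost of $O(nk/\Delta+n)$ is always affordable. In Sections 4–6 we assume
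$$m/k\le\Delta^{900}\qquad\text{and}\qquad\Delta\le n^\gamma,\tag{2}$$
where $\gamma>0$ is a sufficiently small constant. We set $b=\lfloor\gamma\log n/\log\Delta\rfloor$. The constants hidden in $\Delta^{O(1)}$ and $n^{O(\gamma)}$ do not depend on $\gamma$.

### 4.1 Preprocessing

Consider a slab of height $\Delta^{O(1)}$, and let $X=P(i_0,i_1]$. Parse the padded text from left to right into *phrases*. Each phrase is the shortest prefix of the remaining text that does not occur in $X$. With a suffix tree of $X$ and $Q$, this takes $O(n)$ time.

A phrase is a substring of $X$ followed by one character. We encode it by the endpoints of that substring in $X$ and a position of the last character in $X$, or $0$ if there is none. This takes $O(\log\Delta)$ bits.

Divide the phrases into groups of $b$. Each group spans a box in the slab, and the codes of its phrases form the *type* of the box. There are $\Delta^{O(b)}=n^{O(\gamma)}$ types, and the type determines $D$.

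### 4.2 Bounding the Lists

A *job* is the task of solving an interval $J=[\alpha,\beta]$ of width $\Delta^{O(1)}$ in this slab. We apply $\mathsf{Cross}$ from left to right to the boxes whose groups meet $Q(i_0+\alpha,i_1+\beta]$. The top sides and the first left side are known from $f$ and $\Lambda_J$. Each right side is the next left side, and the bottom sides give the result.

We measure diagonals from $\alpha$ and values from $f(\alpha)$, so that every list entry takes $O(\log\Delta)$ bits.

**Lemma 6.** *If a job has $N$ boxes and its pinned matrix has $E$ increments in the slab, then its lists have total size $O(|J|+bN+E/b)$.*

*Proof.* All corners lie in $J$, so the horizontal sides contribute $O(|J|+N)$ entries, and the last right side contributes $O(1)$. By Lemma 1, it remains to count the valleys on left sides.

Fix a box with input profile $h$ and output profile $h'$. Let $A$ be the interval of diagonals that meet both vertical sides. The other diagonals of the left side exit through the bottom. This happens to each diagonal in at most one box, so these account for $O(|J|)$ valleys over the whole job. Let $v$ be the number of valleys of the left side that lie in $A$. We show that the box contains at least $bv-2b^2$ increments. Summing over the boxes then proves the lemma.

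For $d\in A$ define
$$\mu_t(d)=\min\{h(x): x\in A,\ |x-d|\le t\}.$$
We first claim that
$$h'(d)\ge\mu_b(d)+b\qquad\text{whenever }[d-b,d+b]\subseteq A.\tag{3}$$
Trace (1) backwards from the output vertex on diagonal $d$ to an input vertex on some diagonal $x$. The path has weight $c=h'(d)-h(x)\ge|x-d|$. If it starts on the left side, it crosses $b$ phrases, none of which occurs in $X$, so $c\ge b$. Otherwise $x>\max A\ge d+b$, and again $c\ge b$. The point of $[d-b,d+b]$ nearest to $x$ therefore has value at most $h(x)+c-b$. This proves (3).

Next, $h(d)-\mu_t(d)$ is the number of integers $e\le h(d)$ for which some point of $A$ within distance $t$ of $d$ has value below $e$. For each $e$, consider the maximal intervals $U\subseteq A$ on which $h\ge e$. Let $\#U$ be the number of points of $U$, and let $s_U\in\{0,1,2\}$ be the number of points of $A\setminus U$ adjacent to $U$. Then
$$\sum_{d\in A}\big(h(d)-\mu_t(d)\big)=\sum_e\sum_U\min(\#U,\ t\,s_U).$$
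Hence the sum for $t=b$ is at most $b$ times the sum for $t=1$. The latter is at most $\#A-v$, since its terms are at most $1$ and vanish at valleys. Consequently,
$$\sum_{d\in A}\big(\mu_b(d)+b-h(d)\big)\ge bv.$$
Each term is at most $b$, and (3) applies to all but $2b$ of them. So $\sum_d(h'(d)-h(d))\ge bv-2b^2$, as required. ∎

### 4.3 The Reduction

**Lemma 7.** *Under (2), approximate string matching reduces in time $O(nk/\Delta+n)$ to jobs in $O(k/\Delta+1)$ successive slabs. The jobs of one slab are independent, have total width $O(n)$, and have $O(n/b)$ boxes. The lists of all jobs have total size $O(nk/b+n)$.*

*Proof.* Put $S=\Delta^{901}$ and $W=S^3$. We distinguish two cases.

Suppose first that $k<W$, so $m=\Delta^{O(1)}$. We may raise $k$ to $b$ if it is smaller. This changes the claimed bounds only by a constant factor, and the values $\min(C,k+1)$ still determine the answer. Use one slab containing all rows, and let each band be a job.

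In a viable band, each piece of $Q_a$ contains at most one start of a phrase. So we may discard every band for which $Q_a$ meets more than $7k+1$ phrases. The remaining $O(n/k)$ jobs have width $4k$ and $O(k/b)$ boxes each. Lemma 6 gives the bound on the lists.

Now suppose that $k\ge W$. Use slabs of height $S$, the last possibly lower. There are $O(k/\Delta)$ of them. In each slab the jobs are the $O(n/W)$ windows of all bands, and each has $O(W/b)$ boxes. By Lemma 2(ii), a job has no more increments than the band has in that window and slab. So there are $O(nk)$ increments in all, and Lemma 6 again gives the bound.

When the jobs of a slab are done, we complete the bottom row of each band by Lemma 5. Each $K\in\mathcal K$ is solved one row at a time, by applying Lemma 4 to a box of height one. By Lemma 3(iii), evaluating $D$ only requires deciding whether one character occurs in a range of $Q$. This takes $O(\log n)$ time using sorted lists of occurrences.

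All windows are solved and $c_J\le S$, so each row has $O(S)$ list entries per window. The cost per slab is $O(S\cdot S\cdot(n/W)\log^2n)=O(n)$. ∎

## 5 Implementing $\mathsf{Cross}$

In this section $\Delta=\lceil\log n\rceil^2$, so $b=\Theta(\log n/\log\log n)$. We store a list in *chunks* of $b$ consecutive entries, one chunk per word. Lists are split and concatenated by shifts and lookups in constant time per chunk. An extra entry at a point of concatenation does no harm.

**Lemma 8.** *After $O(n)$ preprocessing for a slab, $\mathsf{Cross}$ takes time $O((r+r')/b+1)$ on any box of any job.*

*Proof.* For a chunk $A$ of the input list, let $h'_A(y)=\min_{x\in A}(h(x)+D(x,y))$. Then $h'$ is the minimum of these functions. If $A$ precedes $B$, then $h'_A-h'_B$ is non-decreasing. To see this for $y<y'$, apply Lemma 3(ii) to a minimizer in $A$ for $y'$ and a minimizer in $B$ for $y$.

We tabulate three functions: the value $h'_A(y)$; the first $y$, if any, with $h'_B(y)<h'_A(y)$; and the first $b$ corners of $h'_A$ in a given interval. An index consists of a type, at most two chunks, the position of the box relative to the job, and at most two diagonals. There are $n^{O(\gamma)}$ indices, and each entry can be computed in $\Delta^{O(1)}$ time. For small $\gamma$ this is $O(n)$ in total.

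Process the chunks from left to right. A stack holds the chunks that form the current minimum, each with the start of the interval on which it does so. A new chunk removes the top of the stack as long as it is strictly better at the start of the top's interval. It is then pushed with the first point where it beats the remaining top, if such a point exists. On an empty stack it is pushed with the first diagonal. By the monotonicity above, this maintains the minimum, using $O(r/b+1)$ lookups.

Finally, we copy the corners inside each interval, $b$ at a time. We test the ends of the intervals by evaluating $h'$ next to them. ∎

**Theorem 4.** *Under (2), the time bounds of Theorem 1(i) hold with space $O(n)$.*

*Proof.* Lemmas 7 and 8 give time $O(nk/\Delta+nk/b^2+n)$, which is the first bound.

The refined bound needs proof only when $k\ge b$. Encode each list entry by its difference from the previous entry. With a prefix-free code, an entry $t$ diagonals after its predecessor takes $O(1+\log t)$ bits. The vertical sides of all boxes have $O(nk/b)$ entries and total length $O(nm/b)$. By concavity, their codes have $O((nk/b)\log(2m/k))$ bits. The horizontal sides have only $O(n)$ entries per slab.

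A chunk is now $\Theta(\gamma\log n)$ bits of code together with its first entry. The proof of Lemma 8 applies unchanged and gives time $O(nk\log(2m/k)/(b\log n)+n)$. ∎

## 6 Adding Word-Level Parallelism

In this section $\Delta=w\lceil\log n\rceil$, so $\Delta=w^{O(1)}$ and $b=\Theta(\log n/\log w)$. A *record* is a constant number of integers of $O(\log w)$ bits. We pack $s=\Theta(w/\log w)$ records into a word, with $s$ a power of two, and we store lists in this form. Addition, comparison, and selection on all records of a word take constant time [4].

### 6.1 Sorting and Broadcasting

To *broadcast* in a sequence is to give each record a copy of the nearest marked record before it. The use of columnsort on packed words in the next lemma follows Han and Shen [13].

**Lemma 9.** *After $w^{O(1)}$ preprocessing, sorting or broadcasting in a packed sequence of $N$ records, where $w^3\le N\le w^{O(1)}$, takes time $O(N\log^2w/w)$.*

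*Proof.* Pad $N$ to a power of two, and view the words as the rows of an $(N/s)\times s$ matrix. There are at least $2s^2$ rows, so columnsort [19] applies. It sorts all columns four times. In between, it converts between column-major and row-major order, or shifts the sequence by half a column.

We sort all columns at once by running the sorting network of [2] on whole words, in $O((N/s)\log N)$ time. A conversion transposes each $s\times s$ block and reorders whole words. One block is transposed in $O(s\log s)$ time by recursively exchanging its off-diagonal quadrants. The shift by half a column takes constant time per word.

Broadcasting takes $\log N$ doubling steps, each of which shifts the sequence and performs a selection. Both operations therefore take $O((N/s)\log w)$ time. ∎

### 6.2 Crossing Many Boxes

Choose $M=w^{O(1)}$ to be at least $w^3$ and at least the number of entries of $D$ for every type.

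**Lemma 10.** *Given $D$ in packed form, we can perform $\mathsf{Cross}$ on $M$ boxes of the same type in time $O(N\log^3w/w+M)$, where $N$ is the total size of their input and output lists.*

*Proof.* Label each input entry with the number of its box, make its diagonal relative to the box, and concatenate the lists. We run Lemma 4 on all boxes together. An unfinished interval is a record holding its box number, its endpoints, their values, and the list entries that minimize them. A round has three steps.

**Step 1: Generate Candidates.** The candidates for a midpoint are the two stored minimizers and the list entries strictly between them. Sort entries and intervals together by box and diagonal, placing each interval at its left minimizer. Break ties by putting entries first and intervals in left-to-right order. If an entry lies strictly between the minimizers of an interval, then that interval is the nearest one before it. One broadcast thus produces all candidate pairs $(x,y)$, each with a copy of its interval.

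**Step 2: Fetch Distances.** Sort the candidates together with the records $(x,y,D(x,y))$, and broadcast the distances.

**Step 3: Select Minima.** Sort the candidates by box, $y$, $h(x)+D(x,y)$, and $x$. The first candidate for each midpoint gives its value and the two halves of its interval. Another sort removes the finished halves and the other candidates.

The two extreme diagonals are evaluated in the same way, with all entries as candidates. Since $N\ge M$, each of the $O(\log w)$ rounds handles $O(N)$ records. At the end we sort the $O(N\log w)$ evaluated points and delete the interior points that are not corners. One more sort extracts the starting positions of the $M$ output lists. Lemma 9 gives the bound. ∎

**Theorem 5.** *Under (2), the time bound of Theorem 1(ii) holds with space $O(n)$.*

*Proof.* For each slab in Lemma 7, compute $D$ for every type and keep one queue per type. An unfinished job waits in the queue of its next box. Whenever a queue has at least $M$ jobs, advance $M$ of them by Lemma 10 and move them to their next queues.

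When no queue has $M$ jobs, only $Mn^{O(\gamma)}$ jobs remain. We solve each of them directly from (1) in $\Delta^{O(1)}$ time. For small $\gamma$, these jobs, the preprocessing, and the queues cost $O(n)$ per slab. The total time is
$$O\left(\frac{nk}{\Delta}+n+\Big(\frac{nk}{b}+n\Big)\frac{\log^3w}{w}\right)=O\left(nk\cdot\frac{\log^4w}{w\log n}+n\right).\qquad∎$$

## 7 Handling Small Error Rates

In this section $\Delta\ge\log^2n$, and both $k$ and $m/k$ are at least $\Delta^{300}$. We aim for time $O(nk/\Delta)$, using the parameters
$$\ell=\lfloor m/k\rfloor,\qquad\lambda=\lfloor\ell/\Delta^6\rfloor,\qquad H=\ell\Delta,\qquad W=\Delta^{28},\qquad\Gamma=W^5.$$

### 7.1 Filtering and Compressing

**Lemma 11.** *In time $O(nk/\Delta)$ we can either solve the problem or divide the viable bands into $O(n/m)$ clusters as follows. For each cluster, one substring $T$ of length $O(m)$ contains $Q_a$ for all its bands. Both $P$ and $T$ have grammars with $O(\Delta^2k)$ symbols and height $O(\log m)$, which can be built in $O(m\log m)$ time.*

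*Proof.* A substring of an allowed piece is again allowed, so viability can be tested by choosing longest pieces greedily. Each choice asks for the largest lcp of one suffix with the suffixes starting in a range. It is attained by the lexicographic predecessor or successor among these suffixes. A wavelet tree on the suffix ranks finds both in $O(\log n)$ time. So all bands are tested in $O(n\log n)$ time.

If at most $10+n/(k\Delta)$ bands are viable, run the LV-algorithm on each. Otherwise, looking at every fifth viable band shows that there are two, $a$ and $a'$, with $5k\le a'-a=O(\Delta k)$.

Let $P(x,x+t]$ be the leftmost occurrence in $P$ of a string $U$, and suppose $x\ge a'-a$. If it lies in a piece matched along a diagonal $d$ of band $a$, then $U=Q(x+d,x+d+t]$, which lies in $Q_{a'}$. This occurrence cannot lie in a matched piece of $Q_{a'}$. All diagonals of band $a'$ exceed $d$, so $U$ would then occur earlier in $P$.

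Thus every substring of $P$ has an occurrence that starts in the first $a'-a$ positions of $P$ or contains the end of one of $O(k)$ pieces. So $P$ has $O(\Delta kt)$ distinct substrings of length $t$.

Form clusters according to $\lfloor a/m\rfloor$. The union $T$ of the strings $Q_a$ in a cluster is covered by the first and the last of them. Hence $T$ also has $O(\Delta kt)$ distinct substrings of length $t$. Now apply Theorem 2. ∎

We treat the clusters one at a time. Cut $P$ and $T$ into *blocks*, given by the maximal nodes of length at most $\lambda$ in the two parse trees. The parent of a block is longer than $\lambda$, and nodes of equal depth are disjoint. So a substring of length $L\ge\lambda$ meets $O((L/\lambda)\log m)$ blocks. In particular, there are $O(k\Delta^7)$ blocks, and a substring of length $O(H)$ meets $O(\Delta^8)$ of them.

Apply Theorem 3, bottom-up, to all pairs of grammar symbols of length at most $\lambda$. This takes time and space $O((\Delta^2k)^2\lambda\log m)=O(mk/\Delta)$ per cluster. By Lemmas 3(iii) and 4, $\mathsf{Cross}$ then takes time $O(\Delta(r+r'))$ on the box spanned by any two blocks.

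Combine consecutive blocks of $P$ into slabs of height between $H$ and $3H$, and divide each band into windows of width $W$. A *tile* is the part of the grid in one slab and one window. Each band has $\Theta(k/\Delta)$ slabs and $\tau=\Theta(k^2/(\Delta W))$ tiles.

### 7.2 Solving Dense Tiles

A tile with window $J$ is *light* if $|J|=W$ and $c_J\le\Delta^{19}$. A light tile is *dense* if, in each of its rows, the matrix of the band has at least two valleys in the interior of $J$. Dense tiles may have long lists. However, the strings in them are almost periodic, so most dense tiles behave like many of their neighbors.

Call a string *simple* if it has a period at most $W$. Cut $P$ and the padded text greedily into longest simple *segments*, and store the smallest period of each. With $W$ lcp queries per segment, this takes $O(nW)$ time. The ends of the segments are *breakpoints*. A simple substring contains at most one start of a segment, and hence at most two breakpoints.

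**Lemma 12.** *Given the top row of a band in a slab, we can solve in $O(k)$ time a set of windows that includes those of all but $O(k/(W\Delta^9))$ dense tiles of the slab.*

*Proof.* Group the windows of width $W$ into $O(k/\Gamma)$ *sectors* of at most $\Gamma/W$ consecutive windows.

**Step 1: Find Regular Sectors.** Consider a sector with first diagonal $d_0$. Its *$P$-points* are $i_0$, $i_1$, and the breakpoints of $P$ between them. Its *$Q$-points* are the numbers $j-d_0$ for the breakpoints $j$ of $Q$. Within $[i_0,i_1]$, place a *border* at the rounded midpoint of any two consecutive points of different kinds. Let $p$ be the smallest period of the segment containing $Q[i_0+d_0]$. The sector is *regular* if

(a) $[i_0,i_1]$ contains at most $W^3$ points,

(b) every $P$-point is at distance at least $10\Gamma$ from every $Q$-point, and

(c) for every border $\rho$, the segments containing $P[\rho]$ and $Q[\rho+d_0]$ have smallest period $p$.

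These conditions can be tested in $O(W^3)$ time.

**Step 2: Identify Equivalent Windows.** Take two windows of a regular sector, the second shifted by $t\le\Gamma$ diagonals, where $p$ divides $t$. Start both from the same profile. Let $G_i$ and $G'_i$ be the rows of their pinned matrices, indexed from the left end of the window. We claim that $G_{i_1}=G'_{i_1}$.

Let $V_i$ and $V'_i$ be the vectors of weights $\delta(i,i+d)$ in the two windows. Row $G_i$ is determined by $G_{i-1}$ and $V_i$, and likewise for $G'$.

Within distance $\Gamma$ of a border $\rho$, the sequence $(V_i)$ has period $p$. By Lemma 2(iii) and $\Gamma\ge pW^2$, some $p$ consecutive rows in $(\rho-\Gamma,\rho]$ contain no increment of $G$. By periodicity, $G$ then stays unchanged until row $\rho+\Gamma$. In particular, $G_\rho=G_{\rho+t}$.

The borders cut the slab into zones that alternately contain only $P$-points and only $Q$-points. The first and the last zone contain $P$-points. Suppose that $G'_\rho=G_\rho$ at the start of a zone $(\rho,\rho']$.

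- If the zone contains $P$-points, then $Q$ has period $p$ on all columns involved. So $V'_i=V_i$ in the zone, and $G'_{\rho'}=G_{\rho'}$.
- If it contains $Q$-points, then $P[i]=P[i+t]$, and so $V'_i=V_{i+t}$ in the zone. Both ends of the zone are borders. From $G'_\rho=G_{\rho+t}$ we get $G'_{\rho'}=G_{\rho'+t}=G_{\rho'}$.

The claim follows by induction on the zones.

**Step 3: Solve the Windows.** In the tile of a window $J$, give weight $0$ to the edges along the two outer diagonals. Let $D_J(x,y)$ be the distance in the tile from the top vertex on diagonal $x$ to the bottom vertex on diagonal $y$. Exactly as in Lemma 3, $D_J$ is Monge, and the solution of $J$ is $\min_x(f(x)+D_J(x,y))$. In particular, $D_J(x,\cdot)$ is the solution for the profile $f(d)=|d-x|$. By Step 2, a regular sector needs $D_J$ for only one window in each residue class modulo $p$.

By Lemma 2(iv), the next row with an increment can be found with $O(W)$ lcp queries and computed in $O(W)$ time. So one profile is solved in $O(W^3)$ time, and the at most $W$ matrices of a sector take $O(W^5)=O(\Gamma)$ time. Every window of the sector is then solved in $O(W)$ time, since the column minima of a Monge matrix can be found in linear time [1]. The total over all regular sectors is $O(k)$.

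**Step 4: Count the Exceptions.** Consider a dense tile with first diagonal $\alpha$. The band has at most $W^2$ increments in it. So its rows split into $O(W^2)$ single rows and runs $R$ without increments. By Lemma 2(iv), two diagonals $d<d'$ of the window match throughout such a run. Then
$$P[R]=Q[R+d]=Q[R+d'],$$
and this string has period $d'-d\le W$. Also, $Q[R+\alpha]$ consists of at most $W$ characters followed by a prefix of $Q[R+d]$. Therefore $P(i_0,i_1]$ and $Q(i_0+\alpha,i_1+\alpha]$ contain $O(W^2)$ breakpoints.

Suppose that the sector of this tile satisfies (b). Then all its $Q$-points in $[i_0,i_1]$ come from the latter substring, so (a) holds for large $n$. Among the $\Gamma$ rows after a border, at least $2W$ belong to one run. The two segments at the border thus share a substring of length $2W$, and so have the same smallest period. Consecutive borders share one of their two segments, and the text segment at the first border contains $Q[i_0+d_0]$. So (c) holds as well.

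It remains to count the dense tiles whose sector violates (b). Fix a range of $H$ diagonals. Let $\alpha_1$ and $\alpha_2$ be the first diagonals of the leftmost and rightmost dense tiles starting in it. As the slab has height at least $H$, the substring $Q(i_0+\alpha_1,i_1+\alpha_2]$ contains $O(W^2)$ breakpoints.

A violating tile starts within $11\Gamma$ of $\alpha_1$, of $\alpha_2$, or of $j-i$ for one of these breakpoints $j$ and one of the $O(W^2)$ $P$-points $i$. This leaves $O(W^4\Gamma/W)=O(W^8)$ tiles per range. Since $k,H\ge W^9\Delta^9$, the total is $O((k/H+1)W^8)=O(k/(W\Delta^9))$. ∎

### 7.3 Processing a Band

**Theorem 6.** *If $\Delta\ge\log^2n$ and $\min(k,m/k)\ge\Delta^{300}$, then approximate string matching can be solved in time $O(nk/\Delta)$ and space $O(n+mk)$.*

*Proof.* Apply Lemma 11 and process each viable band slab by slab. In each slab, apply Lemma 12 and then Lemma 5. This costs $O(k)$ per slab and $O(k^2/\Delta)$ per band.

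To solve $K\in\mathcal K$, apply $\mathsf{Cross}$ in row-major order to the boxes of the slab that are spanned by two blocks and meet a diagonal of $K$. Every input side has been computed before or is known from $f$ and $\Lambda_K$. A box costs $O(\Delta)$, plus $O(\Delta)$ for each valley on its sides.

We first count the boxes. Each of the $O(k^2\Delta^{14})$ boxes of a cluster has all its diagonals inside $K$ for only $O(1)$ choices of the band and of $K$. These cases cost $O(k^2\Delta^{15})=O(mk/\Delta)$ per cluster. Every other processed box meets an end diagonal of $K$. There are $O(\Delta^8)$ such boxes for each $K$, so by Lemma 5(ii) they cost $O(\Delta^9)$ per tile.

We next count the valleys. For a tile, let $v$ be the largest number of valleys in its window that the matrices of $\mathcal K$ have on one cut. The tile is crossed by $O(\Delta^8)$ block boundaries, so its valleys cost $O(\Delta^9v)$. We always have $v=O(W)$. We claim that $v=O(\Delta^{19})$ for all but $O(\tau/\Delta^9)$ tiles of a band.

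- *Tiles that are not light.* Only $O(k/\Delta)$ tiles have a narrow window. Any other such tile contains $\Omega(\Delta^{38})$ increments, since $g-f$ changes by at most $2$ per diagonal. So there are $O(k/\Delta+k^2/\Delta^{38})=O(\tau/\Delta^9)$ of them.
- *Light tiles that are not dense.* Some row of the band has $O(1)$ corners in the window. Every cut differs from this row by at most $\Delta^{19}$ on each diagonal of the window. So $v=O(\Delta^{19})$ by Lemmas 1 and 5(iii).
- *Dense tiles.* By Lemma 12, all but $O(\tau/\Delta^9)$ of them are solved. For these, $v=O(\Delta^{19})$ by Lemma 5(iii).

The average cost of a tile is therefore $O(\Delta^{28})=O(W)$, which gives $O(k^2/\Delta)$ per band. Summing over the $O(n/k)$ bands and $O(n/m)$ clusters proves the time bound. Only the data of one cluster is stored at a time, which gives the space bound. ∎

## 8 The Algorithm

*Proof of Theorem 1.* If $k^4\le m$, the algorithm of Cole and Hariharan [9] takes $O(n)$ time. So assume $k^4>m$. Let $\Delta=\lceil\log n\rceil^2$ for part (i) and $\Delta=w\lceil\log n\rceil$ for part (ii).

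For large $n$, the case $\Delta>n^\gamma$ arises only in part (ii). Then $\log m\le\log n=O(\log w)$, and Bille's bound $O(nk\log^2m\log w/w+n)$ from [4] is within the claimed one.

Otherwise $\Delta\le n^\gamma$. If $m/k\le\Delta^{900}$, apply Theorem 4 or Theorem 5. If $m/k>\Delta^{900}$, then $k^3>m/k$ gives $k>\Delta^{300}$, and Theorem 6 applies.

All cases use space $O(n+mk)$. To reduce this, assume $\epsilon\le1$ and cover $Q$ by substrings of length $\max(4m,\lceil n^\epsilon\rceil)$ that overlap in $2m$ characters. Every match lies in one of them, so we can process them one at a time. Their total length is $O(n)$ and the logarithm of their length is $\Theta(\log n)$. Hence the time bounds are unchanged, and the space is $O(n^\epsilon+mk)$. ∎

## References

[1] A. Aggarwal, M. Klawe, S. Moran, P. Shor, and R. Wilber. Geometric applications of a matrix-searching algorithm. *Algorithmica* 2, 1987.

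[2] M. Ajtai, J. Komlós, and E. Szemerédi. Sorting in $c\log n$ parallel steps. *Combinatorica* 3, 1983.

[3] A. Apostolico, M. Atallah, L. Larmore, and S. McFaddin. Efficient parallel algorithms for string editing and related problems. *SIAM J. Comput.* 19, 1990.

[4] P. Bille. Faster approximate string matching for short patterns. *Theory Comput. Syst.* 50, 2012. arXiv:0811.3490.

[5] P. Bille and M. Farach-Colton. Fast and compact regular expression matching. *Theoret. Comput. Sci.* 409, 2008.

[6] W. Chang and E. Lawler. Sublinear approximate string matching and biological applications. *Algorithmica* 12, 1994.

[7] P. Charalampopoulos, T. Kociumaka, and P. Wellnitz. Faster approximate pattern matching: a unified approach. *FOCS* 2020. arXiv:2004.08350.

[8] P. Charalampopoulos, T. Kociumaka, and P. Wellnitz. Faster pattern matching under edit distance. *FOCS* 2022. arXiv:2204.03087.

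[9] R. Cole and R. Hariharan. Approximate string matching: a simpler faster algorithm. *SIAM J. Comput.* 31, 2002.

[10] M. Farach-Colton, P. Ferragina, and S. Muthukrishnan. On the sorting-complexity of suffix tree construction. *J. ACM* 47, 2000.

[11] N. Fine and H. Wilf. Uniqueness theorems for periodic functions. *Proc. Amer. Math. Soc.* 16, 1965.

[12] S. Grabowski. New tabulation and sparse dynamic programming based techniques for sequence similarity problems. *Discrete Appl. Math.* 212, 2016. arXiv:1312.2217.

[13] Y. Han and X. Shen. Parallel integer sorting is more efficient than parallel comparison sorting on exclusive write PRAMs. *SIAM J. Comput.* 31, 2002.

[14] D. Hermelin, G. Landau, S. Landau, and O. Weimann. Unified compression-based acceleration of edit-distance computation. *Algorithmica* 65, 2013.

[15] J. Hunt and T. Szymanski. A fast algorithm for computing longest common subsequences. *Commun. ACM* 20, 1977.

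[16] T. Kociumaka. Pattern matching with edits in $\tilde O(n+k^3\cdot n/m)$ time. arXiv:2611.37493, 2026.

[17] T. Kociumaka, G. Navarro, and N. Prezza. Towards a definitive compressibility measure for repetitive sequences. arXiv:1910.02151.

[18] G. Landau and U. Vishkin. Fast parallel and serial approximate string matching. *J. Algorithms* 10, 1989.

[19] T. Leighton. Tight bounds on the complexity of parallel sorting. *IEEE Trans. Comput.* 34, 1985.

[20] W. Masek and M. Paterson. A faster algorithm computing string edit distances. *J. Comput. Syst. Sci.* 20, 1980.

[21] G. Myers. A fast bit-vector algorithm for approximate string matching based on dynamic programming. *J. ACM* 46, 1999.

[22] G. Navarro. A guided tour to approximate string matching. *ACM Comput. Surv.* 33, 2001.

[23] S. Raskhodnikova, D. Ron, R. Rubinfeld, and A. Smith. Sublinear algorithms for approximating string compressibility. *Algorithmica* 65, 2013.

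[24] W. Rytter. Application of Lempel–Ziv factorization to the approximation of grammar-based compression. *Theoret. Comput. Sci.* 302, 2003.

[25] P. Sellers. The theory and computation of evolutionary distances: pattern recognition. *J. Algorithms* 1, 1980.

[26] A. Tiskin. Fast distance multiplication of unit-Monge matrices. *Algorithmica* 71, 2015. For the extension to edit distance, see *Semi-local string comparison: algorithmic techniques and applications*, arXiv:0707.3619.
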